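\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{itheorem}{Theorem}
\newtheorem*{iproposition}{Proposition}
\newtheorem*{icorollary}{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\newtheorem*{setup}{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inj}{inj}
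\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\md}[1]{\mathscr{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\shom}{\mathscr{H}\!om}

\begin{document}

\title{Coherence of Injective Sheaves over Noetherian Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer in the negative a question of Goodbody, who asked whether the category of finite direct sums of indecomposable injective sheaves on a noetherian scheme is right coherent. For schemes with Gorenstein formal fibres we prove that right coherence holds precisely when all formal fibres have dimension zero. Thus it holds for a variety exactly in dimension at most one, and for a complete local ring exactly in dimension at most two. We also show that left coherence holds over any coherent sheaf of algebras.
\end{abstract}

\maketitle

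\tableofcontents

\section{Introduction}

Homological algebra over a ring has a finite part, which is built from finitely generated projective modules. For this part to be closed under taking resolutions, the ring has to be coherent. A noetherian scheme rarely has enough projective sheaves, but it has enough injective ones, and each of these is a direct sum of indecomposables. It is therefore natural to look for a finite part built from the category $\inj(X)$ of \emph{finite} direct sums of indecomposable injective sheaves.

Such a theory was recently developed by Goodbody \cite{Goodbody}. His \emph{immaculate complexes} are an injective counterpart of perfect complexes, and they detect singularities \cite[Theorem 7.9]{Goodbody}. The category $\inj(X)$ is left coherent, which means that its morphisms have weak cokernels. Goodbody asks in \cite[Remark 7.12(2)]{Goodbody} whether it is also \emph{right coherent}, that is, whether its morphisms have weak kernels. He points out the relevance of this to duality and to the covariant Yoneda embedding over Gorenstein schemes.

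We show that the answer is negative, already for the affine plane, and we identify the obstruction. The main idea is to study the maps between two injective sheaves as a module over a completed local ring. Over the local ring itself this module is always flat. Right coherence turns on whether it stays flat over the completion.

\begin{setup} Throughout, $X$ is a noetherian scheme, not necessarily separated, and all sheaves are quasi-coherent. Rings are commutative and noetherian. We write $E(x)$ for the indecomposable injective sheaf belonging to a point $x \in X$.
\end{setup}

By the \emph{formal fibres of $X$} we mean the fibres of the maps $\cO_{X,x} \lto \widehat{\cO}_{X,x}$, for all $x \in X$. They are Gorenstein when $X$ is excellent, and also when $X$ has a dualising complex.

\begin{itheorem} If the formal fibres of $X$ are Gorenstein, the following are equivalent:
\begin{itemize}
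\item[(i)] $\inj(X)$ is right coherent.
\item[(ii)] $\Hom(E(y),E(x))$ is a flat $\widehat{\cO}_{X,x}$-module for all $x,y \in X$.
\item[(iii)] Every formal fibre of $X$ has dimension zero.
\end{itemize}
\end{itheorem}
\emph{Proof.} See Theorem \ref{theorem:main}.
\vspace{0.3cm}

The implication $(ii) \Rightarrow (i)$ holds for every noetherian scheme. Its converse does not (Example \ref{example:fr}), and we do not give a criterion covering schemes with non-Gorenstein formal fibres. The dimension of formal fibres has been studied since the work of Matsumura \cite{Matsumura88}, and for the schemes of geometry and arithmetic condition $(iii)$ is easy to decide.

\begin{icorollary} If $X$ is of finite type over a field or over $\mathbb{Z}$, then $\inj(X)$ is right coherent if and only if $\dim X \le 1$. If $X$ is the spectrum of a complete local ring, then $\inj(X)$ is right coherent if and only if $\dim X \le 2$.
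\end{icorollary}
\emph{Proof.} See Corollary \ref{corollary:dimension}.
\vspace{0.3cm}

In particular, on any smooth surface there is a two-term complex in $\inj(X)$ whose image under the covariant Yoneda embedding has cohomology which is not finitely generated.

The proof of the theorem uses a form of left coherence with control over the points which occur. The argument for this is insensitive to the presence of a noncommutative algebra, and so it also confirms an expectation stated in \cite[Remark 7.12(1)]{Goodbody}.

\begin{iproposition} Let $\md{A}$ be a sheaf of $\cO_X$-algebras which is coherent as an $\cO_X$-module. The category of finite direct sums of indecomposable injective $\md{A}$-modules is left coherent.
\end{iproposition}
\emph{Proof.} See Proposition \ref{prop:left}.

\section{Background and notation}

\begin{chunk}\label{chunk:coherent} \textbf{Coherent categories.} A \emph{weak kernel} of a morphism $f: I \lto J$ in an additive category is a morphism $\pi: P \lto I$ with $f\pi = 0$, through which every $g$ with $fg = 0$ factors. The factorisation need not be unique. A weak kernel exists if and only if the kernel of $\Hom(-,f)$ is a finitely generated functor. The category is \emph{right coherent} if all morphisms have weak kernels. \emph{Weak cokernels} and \emph{left coherence} are defined dually.
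\end{chunk}

\begin{chunk}\label{chunk:injectives} \textbf{Injective sheaves.} Our references are \cite{Matlis} and \cite[II \S 7]{Hartshorne}. For a prime $\mf{p}$ of a ring $R$ we write $k(\mf{p})$ for the residue field and $E_{\mf{p}}$ for the injective envelope of $R/\mf{p}$. The latter is an artinian $R_{\mf{p}}$-module, and every artinian $R_{\mf{p}}$-module embeds in a finite direct sum of copies of it.

Let $x \in X$, let $R = \cO_{X,x}$ have maximal ideal $\mf{m}$, and put $E = E_{\mf{m}}$. The sheaf $E(x)$ is the direct image of $E$ along $\Spec R \lto X$, so for any sheaf $\md{F}$ we have
\[
\Hom(\md{F},E(x)) = \Hom_R(\md{F}_x,E), \qquad \End E(x) = \Rh.
\]
Every injective sheaf is a direct sum of sheaves of this form. If $y$ is a generisation of $x$, given by a prime $\mf{q}$ of $R$, then $E(y)_x = E_{\mf{q}}$. Otherwise $E(y)_x = 0$, and hence $\Hom(E(y),E(x)) = 0$.

For a subset $S \subseteq X$ we denote by $\inj_S(X)$ the full subcategory of finite direct sums of the $E(s)$ with $s \in S$. We write $\inj_S(R)$ in the affine case. When $S$ consists of generisations of $x$, taking stalks at $x$ identifies $\inj_S(X)$ with $\inj_S(\cO_{X,x})$.
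\end{chunk}

\begin{chunk}\label{chunk:reduction} \textbf{Reduction modulo a prime.} Fix a prime $\mf{p} = (r_1,\ldots,r_n)$ of a ring $R$, and for an $R$-module $I$ put $\overline{I} = (0:_I \mf{p})$. If $\mf{q} \supseteq \mf{p}$ then $\overline{E}_{\mf{q}}$ is the injective envelope of $R/\mf{q}$ over $R/\mf{p}$, and otherwise it is zero. For injective $J$, applying $\Hom_R(-,J)$ to the exact sequence $0 \lto \overline{I} \lto I \lto I^n$ defined by the $r_i$ shows that restriction induces an isomorphism
\begin{equation}\label{eq:reduction}
\Hom_R(I,J)/\mf{p}\Hom_R(I,J) \cong \Hom_{R/\mf{p}}(\overline{I},\overline{J}).
\end{equation}
\end{chunk}

\begin{chunk}\label{chunk:fibres} \textbf{Formal fibres.} Let $(R,\mf{m})$ be local and $E = E_{\mf{m}}$. We write $(-)^\vee = \Hom_{\Rh}(-,E)$ for Matlis duality on $\Rh$-modules, which is an exact and faithful functor. The \emph{formal fibre} of $R$ at a prime $\mf{q}$ is the ring $\Rh \otimes_R k(\mf{q})$. The formal fibres of a locally closed subscheme of $X$, or of the spectrum of a quotient of one of its local rings, are among the formal fibres of $X$.

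The $\Rh$-modules of interest to us are
\[
T_{\mf{q}} := \Hom_R(E_{\mf{q}},E) \cong (E_{\mf{q}} \otimes_R \Rh)^\vee.
\]
For a finitely generated $\Rh$-module $M$, a resolution by finite free modules gives
\begin{equation}\label{eq:tor}
\Tor_1^{\Rh}(T_{\mf{q}},M) \cong \Ext^1_{\Rh}(M,E_{\mf{q}} \otimes_R \Rh)^\vee.
\end{equation}
\end{chunk}

The following lemma is a case of Foxby's theorem on injective modules under flat base change \cite{Foxby}. We include the short proof.

\begin{lemma}\label{lemma:flat} The $\Rh$-module $T_{\mf{q}}$ is flat if and only if the formal fibre of $R$ at $\mf{q}$ is Gorenstein of dimension zero.
\end{lemma}
\begin{proof}
Put $Q = E_{\mf{q}} \otimes_R \Rh$ and $B = \Rh \otimes_R k(\mf{q})$. By (\ref{eq:tor}) we must show that $Q$ is injective over $\Rh$ if and only if $B$ is self-injective. Flat base change gives $\mathbb{R}\!\Hom_{\Rh}(\Rh/\mf{q}\Rh,Q) \cong B$. So if $Q$ is injective, then $B$ is injective over $\Rh/\mf{q}\Rh$ and hence over its localisation $B$.

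Conversely, suppose that $B$ is self-injective. It suffices to show that $\Ext^1_{\Rh_{\mf{P}}}(k(\mf{P}),Q_{\mf{P}})$ vanishes for each prime $\mf{P}$ of $\Rh$. If $\mf{q} \not\subseteq \mf{P}$ then $Q_{\mf{P}} = 0$. If $\mf{P} \cap R$ strictly contains $\mf{q}$, then some element of $R$ kills $k(\mf{P})$ and acts bijectively on $Q$. If $\mf{P} \cap R = \mf{q}$, then the group in question is $\Ext^1_{B_{\mf{P}}}(k(\mf{P}),B_{\mf{P}}) = 0$.
\end{proof}

\section{Weak cokernels}

Left coherence of $\inj(X)$ is due to Goodbody \cite{Goodbody}. In Section \ref{section:existence} we will need to know that forming a weak cokernel introduces no new points.

\begin{lemma}\label{lemma:cokernel} Let $R$ be a ring and $S$ a finite set of primes. Consider an $R$-linear map
\[
g: M = \bigoplus_{i=1}^n M_i \lto N = \bigoplus_{\mf{p} \in S} N(\mf{p}),
\]
where $M_i$ is an artinian $R_{\mf{q}_i}$-module for some prime $\mf{q}_i$, and $N(\mf{p})$ is an artinian $R_{\mf{p}}$-module. Then $\Coker g$ embeds in an object of $\inj_S(R)$.
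\end{lemma}
\begin{proof}
We use induction on $|S|$, the empty case being trivial. Each element of $M_i$ is killed by a power of $\mf{q}_i$, so $\Hom_R(M_i,N(\mf{p})) = 0$ unless $\mf{q}_i \subseteq \mf{p}$. Discarding summands on which $g$ vanishes, we may assume that each $\mf{q}_i$ is contained in a member of $S$. Then $g$ is a map of modules over the localisation $W$ of $R$ at the complement of $\bigcup_{\mf{p} \in S} \mf{p}$.

Choose $\mf{p}$ maximal in $S$, and let $g': M \lto N/N(\mf{p})$ be induced by $g$. There is an exact sequence
\[
0 \lto N(\mf{p})/g(\Ker g') \lto \Coker g \lto \Coker g' \lto 0.
\]
The ideal $\mf{p}W$ is maximal and each element of $N(\mf{p})$ is killed by a power of it. Hence the $W$-submodule $g(\Ker g')$ is an $R_{\mf{p}}$-submodule, and the left hand term is an artinian $R_{\mf{p}}$-module. Both outer terms therefore embed in objects of $\inj_S(R)$, the right hand one by induction. The middle term embeds in the direct sum of these two injective modules.
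\end{proof}

\begin{proposition}\label{prop:left} Let $\md{A}$ be a sheaf of $\cO_X$-algebras, not necessarily commutative, which is coherent as an $\cO_X$-module. The category of finite direct sums of indecomposable injective quasi-coherent $\md{A}$-modules is left coherent.
\end{proposition}
\begin{proof}
Let $I$ be such a finite direct sum. It is an essential extension of a coherent submodule $I_0$. Embedding $I$ in an injective $\cO_X$-module gives, by adjunction, an $\md{A}$-linear embedding of $I$ in a direct sum of sheaves $\shom(\md{A},E(x))$. The projection to some finite subsum is injective on $I_0$, and hence on $I$. So $I$ is a direct summand of this finite subsum.

It follows that the cokernel $C$ of a morphism $I \lto J$ in our category is a direct summand of the cokernel of a map between finite direct sums of sheaves $\shom(\md{A},E(x))$. On an affine open subset $\Spec R$ each of these sheaves is zero or is given by an artinian module over a local ring of $R$. By Lemma \ref{lemma:cokernel}, the restriction of $C$ to $\Spec R$ contains no infinite direct sum of nonzero subsheaves. As $X$ has a finite affine cover, neither does $C$. The injective envelope $J'$ of the $\md{A}$-module $C$ is thus a finite direct sum of indecomposables, and $J \lto J'$ is a weak cokernel.
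\end{proof}

\section{An obstruction to weak kernels}

We begin with a direct counterexample to the question, which shows what can go wrong.

\begin{example}\label{example:plane} Let $X = \Spec k[s,t]$ for a field $k$, let $x$ be the origin, and put $R = \cO_{X,x}$. Choose $\gamma \in sk[[s]]$ transcendental over $k(s)$, and let $f$ be the endomorphism of $E(x)$ given by
\[
t - \gamma \in \Rh = k[[s,t]].
\]
The map $R \lto \Rh/(t-\gamma) = k[[s]]$ is injective. For a prime $\mf{q}$ of $R$, the maps $E_{\mf{q}} \lto E$ killed by $f$ form the module $(E_{\mf{q}} \otimes_R k[[s]])^\vee$.

This module is zero for $\mf{q} = \mf{m}$, since $\Rh$ is a domain. If $\mf{q}$ has height one, choose nonzero elements $r \in \mf{q}$ and $r' \in \mf{m} \setminus \mf{q}$. In $k[[s]]$ both are unit multiples of positive powers of $s$. So $s$ acts both locally nilpotently and bijectively on $E_{\mf{q}} \otimes_R k[[s]]$, and the module is again zero. For $\mf{q} = 0$ we obtain $k((s))^\vee \cong k((s))$, which has infinite dimension over $\End E_0 = k(s,t)$.

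The source of a weak kernel of $f$ would therefore need infinitely many copies of the injective sheaf at the generic point. Hence $\inj(X)$ is not right coherent.
\end{example}

In general, a failure of flatness has the same effect unless it occurs very close to the closed point.

\begin{proposition}\label{prop:obstruction} Suppose that $\inj(X)$ is right coherent, and let $R = \cO_{X,x}$. If $\mf{q}$ is maximal among the primes of $R$ for which $T_{\mf{q}}$ is not flat over $\Rh$, then $\dim R/\mf{q} = 1$.
\end{proposition}

The proof rests on a lemma about the size of Matlis duals. Its last step is the classical observation, going back to F.\,K.~Schmidt, that a complete discretely valued field has no other discrete valuation.

\begin{lemma}\label{lemma:size} Let $(R,\mf{m})$ be a local ring, $\mf{q} \neq \mf{m}$ a prime, and $V$ a nonzero module over $B = \Rh \otimes_R k(\mf{q})$. If $V^\vee$ has finite dimension over $k(\mf{q})$, then $\dim R/\mf{q} = 1$.
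\end{lemma}
\begin{proof}
The $B$-modules $V$ and $V^\vee$ have the same annihilator, so $B$ acts on $V$ through a finite dimensional $k(\mf{q})$-algebra. Hence $V$ has a submodule isomorphic to $F = k(\mf{Q})$, where $\mf{Q}$ is a prime of $\Rh$ lying over $\mf{q}$ and $F$ is a finite extension of $k(\mf{q})$. As a quotient of $V^\vee$, the $F$-vector space $F^\vee$ has finite dimension. The ring $A = \Rh/\mf{Q}$ is a complete local domain with fraction field $F$, and it is not a field because $\mf{q} \neq \mf{m}$.

Let $\mf{p}_1,\ldots,\mf{p}_n$ be distinct primes of height one in $A$, and let $W$ be the localisation of $A$ at the complement of their union. The torsion module $F/W$ over the one-dimensional domain $W$ is the direct sum of its localisations $F/A_{\mf{p}_i}$, all of which are nonzero. Dualising, we see that $F^\vee$ contains a direct sum of $n$ nonzero $A$-submodules, so $n \le \dim_F F^\vee$. A noetherian domain of dimension at least two has infinitely many primes of height one. Thus $\dim A = 1$, and the normalisation $D$ of $A$ is a complete discrete valuation ring.

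We claim that $D$ is the only discrete valuation ring with fraction field $F$. Let $\varpi$ be a uniformiser of $D$ and $v$ a nontrivial discrete valuation of $F$. By Hensel's lemma the group $1 + \varpi D$ is $\ell$-divisible for any prime $\ell$ invertible in $D$. So $v$ vanishes on this group, and is non-negative on $\varpi D$. For a unit $u$ of $D$ we get $v(\varpi u^j) \ge 0$ for all $j \in \mathbb{Z}$, whence $v(u) = 0$. This proves the claim.

By the Krull--Akizuki theorem \cite[Theorem 11.7]{Matsumura}, every prime of height one in $R/\mf{q}$ is the centre of a discrete valuation ring with fraction field $F$. So $R/\mf{q}$ has only one such prime, and its dimension is one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
Note that $\mf{q} \neq \mf{m}$, since $T_{\mf{m}} = \Rh$. Choose a finitely generated $\Rh$-module $M$ with $H := \Tor_1^{\Rh}(T_{\mf{q}},M) \neq 0$, and an exact sequence
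\[
\Rh^c \xrightarrow{\ \beta\ } \Rh^a \xrightarrow{\ \alpha\ } \Rh^b \lto M \lto 0.
\]
The same matrices define a complex $E(x)^c \lto E(x)^a \lto E(x)^b$. Applying $\Hom(E(z),-)$ gives the zero complex if $z$ is not a generisation of $x$. If $z$ corresponds to a prime $\mf{p}$ of $R$, it gives a complex whose middle homology is $\Tor_1^{\Rh}(T_{\mf{p}},M)$.

Let $y$ be the point corresponding to $\mf{q}$, and let $\pi: P \lto E(x)^a$ be a weak kernel of $\alpha$. Write
\[
P = P' \oplus P'' \oplus E(y)^n,
\]
where $P'$ collects the summands at proper specialisations of $y$, and $P''$ those at points which are not specialisations of $y$. By maximality of $\mf{q}$, the restriction of $\pi$ to $P'$ factors through $\beta$. Moreover $\Hom(E(y),P'') = 0$. Hence $H$ is generated by $n$ elements over $\End E(y)$, the completion of $R_{\mf{q}}$, and so $H/\mf{q}H$ has finite dimension over $k(\mf{q})$.

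By (\ref{eq:tor}) we have $H \cong N^\vee$ with $N = \Ext^1_{\Rh}(M,E_{\mf{q}} \otimes_R \Rh)$. This $N$ is a nonzero $R_{\mf{q}}$-module in which each element is killed by a power of $\mf{q}$. Therefore $V = (0:_N \mf{q})$ is a nonzero module over $\Rh \otimes_R k(\mf{q})$. Since $V^\vee \cong H/\mf{q}H$, Lemma \ref{lemma:size} applies.
\end{proof}

\begin{remark} The proof uses only that $E(y)$ occurs with finite multiplicity in $P$. So the obstruction cannot be avoided by enlarging $\inj(X)$ to the category of injective sheaves in which each indecomposable has finite multiplicity.
\end{remark}

\section{Existence of weak kernels}\label{section:existence}

A weak kernel has to account for maps out of $E(y)$ for all points $y$ at once. The main step in constructing one is to reduce to finitely many points.

\begin{proposition}\label{prop:factor} Suppose that all formal fibres of $X$ are Gorenstein of dimension zero. Let $S \subseteq X$ be finite and $y \in X$. Given $f: I \lto J$ in $\inj_S(X)$ and $g: E(y) \lto I$ with $fg = 0$, there is a morphism $u: I' \lto I$ in $\inj_S(X)$ such that $fu = 0$ and $g$ factors through $u$.
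\end{proposition}

We argue by induction on $|S|$, for all schemes satisfying the hypothesis simultaneously. The case $S = \emptyset$ is trivial. The next two lemmas contain the local part of the inductive step, and they share the following notation.

\begin{setup} Let $d \ge 1$, and assume Proposition \ref{prop:factor} for sets with fewer than $d$ elements. Let $(R,\mf{m})$ be a local ring such that all formal fibres of $\Spec R$ are Gorenstein of dimension zero. Fix a prime $\mf{q}$ and a set $S'$ of fewer than $d$ primes.
\end{setup}

Let $\mathcal{D}$ be the category whose objects are the maps $g: E_{\mf{q}} \lto I$ with $I \in \inj_{S'}(R)$. A morphism from $g'$ to $g$ is a map $u$ with $ug' = g$. This category is essentially small and has finite products. If $u,v$ are two morphisms from $g'$ to $g$ then $(u-v)g' = 0$, so by the inductive hypothesis there is a morphism $w$ to $g'$ with $uw = vw$. Thus $\mathcal{D}$ is cofiltered, and we can form the filtered colimit
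\[
L := \varinjlim_{(E_{\mf{q}} \to I) \in \mathcal{D}^{\mathrm{op}}} \Hom_R(I,E).
\]
Composition defines an $\Rh$-linear map $\lambda: L \lto T_{\mf{q}}$. Both $L$ and $T_{\mf{q}}$ are flat over $\Rh$, by Lemma \ref{lemma:flat}. We will prove that $\lambda$ is a pure monomorphism.

\begin{lemma}\label{lemma:modp} For each prime $\mf{p}$ of $R$ the map $L/\mf{p}L \lto T_{\mf{q}}/\mf{p}T_{\mf{q}}$ is injective.
\end{lemma}
\begin{proof}
We use the bar notation of \ref{chunk:reduction}. By (\ref{eq:reduction}), an element of the kernel is represented by an object $g: E_{\mf{q}} \lto I$ of $\mathcal{D}$ together with a map $h: \overline{I} \lto \overline{E}$ such that $h\overline{g} = 0$. We must find a morphism $u$ to $g$ in $\mathcal{D}$ with $h\overline{u} = 0$.

First we find $I_0 \in \inj_{S'}(R)$ and maps $g_0: E_{\mf{q}} \lto I_0$ and $u_0: I_0 \lto I$ with
\begin{equation}\label{eq:approx}
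\overline{g} = \overline{u}_0\,\overline{g}_0 \qquad \text{and} \qquad h\overline{u}_0 = 0.
\end{equation}
If $\mf{p} \not\subseteq \mf{q}$ then $\overline{g} = 0$ and we take $I_0 = 0$. Otherwise put $S'' = S' \cap \Spec(R/\mf{p})$. By Lemma \ref{lemma:cokernel} there is a morphism $f: \overline{I} \lto J$ in $\inj_{S''}(R/\mf{p})$ with $\Ker f = \Img \overline{g}$. By the inductive hypothesis for $\Spec(R/\mf{p})$, the map $\overline{g}$ factors through a morphism $w$ of $\inj_{S''}(R/\mf{p})$ with $fw = 0$. Then
\[
\Img w \subseteq \Img \overline{g} \subseteq \Ker h.
\]
The source of $w$ has the form $\overline{I}_0$ with $I_0 \in \inj_{S'}(R)$. Lifting both factors of $\overline{g}$ by means of (\ref{eq:reduction}) gives (\ref{eq:approx}).

Using (\ref{eq:reduction}) again, we may write $g - u_0g_0 = \sum_{i=1}^n r_ig_i$ with $r_i \in \mf{p}$ and $g_i: E_{\mf{q}} \lto I$. So $g$ factors through
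\[
u = (u_0,r_1,\ldots,r_n): I_0 \oplus I^n \lto I.
\]
As the $r_i$ annihilate $\overline{I}$, we have $h\overline{u} = 0$.
\end{proof}

\begin{lemma}\label{lemma:pure} For each finitely generated $\Rh$-module $M$ the map $\lambda \otimes_{\Rh} M$ is injective.
\end{lemma}
\begin{proof}
Since $L$ and $T_{\mf{q}}$ are flat, the modules $M$ with this property are closed under extensions. So we may assume that $M = \Rh/\mf{P}$ for a prime $\mf{P}$. Put $\mf{p} = \mf{P} \cap R$ and $B = \Rh \otimes_R k(\mf{p})$.

Localising the map of Lemma \ref{lemma:modp} shows that $\lambda \otimes_{\Rh} B$ is injective. Its source is a flat module over the self-injective artinian ring $B$, and such modules are injective. Hence $\lambda \otimes_{\Rh} B$ is a split monomorphism, and $\lambda \otimes_{\Rh} k(\mf{P})$ is injective. Finally, $L/\mf{P}L$ embeds in $L \otimes_{\Rh} k(\mf{P})$ because $L$ is flat.
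\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factor}]
Let $|S| = d$, and choose $x \in S$ with no proper specialisation in $S$. Write $I = I_1 \oplus E(x)^a$ and $J = J_1 \oplus E(x)^b$, where $I_1$ and $J_1$ belong to $\inj_{S \setminus \{x\}}(X)$. Then
\[
f = \begin{pmatrix} f_1 & 0 \\ h & \alpha \end{pmatrix}, \qquad g = \begin{pmatrix} g_1 \\ g_2 \end{pmatrix}.
\]
By induction, $g_1$ factors through a morphism of $\inj_{S \setminus \{x\}}(X)$ which is killed by $f_1$. Replacing $I_1$ by the source of this morphism, we may assume that $f_1 = 0$ and discard $J_1$.

Now $f$ vanishes on those summands of $I_1$ which belong to points that are not generisations of $x$. We let $u$ be the identity on these summands, and discard them too. If $y$ is not a generisation of $x$, what remains of $g$ is zero and we are done. Otherwise we take stalks at $x$, and arrive in the setting of the lemmas. Here $R = \cO_{X,x}$, the prime $\mf{q}$ corresponds to $y$, and $S'$ consists of the proper generisations of $x$ in $S$. The condition $fg = 0$ reads
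\[
hg_1 + \alpha g_2 = 0.
\]

View $\alpha$ as a matrix over $\Rh$, and choose an exact sequence
\[
\Rh^c \xrightarrow{\ \beta\ } \Rh^a \xrightarrow{\ \alpha\ } \Rh^b \lto M \lto 0.
\]
For any $R$-module $N$ we have
\[
\Hom_R(N,E) \otimes_{\Rh} M = \Hom_R(N,E^b)/\alpha\Hom_R(N,E^a).
\]
The pair $(g_1,h)$ therefore defines an element of $L \otimes_{\Rh} M$. Its image in $T_{\mf{q}} \otimes_{\Rh} M$ is the class of $hg_1 = -\alpha g_2$, which is zero. By Lemma \ref{lemma:pure} the element is itself zero. So there is a factorisation $g_1 = u_1g'$ through an object $I'_1$ of $\inj_{S'}(R)$, and a map $v: I'_1 \lto E^a$, such that $hu_1 = \alpha v$.

It follows that $\alpha(g_2 + vg') = 0$. Since $T_{\mf{q}}$ is flat, $g_2 + vg' = \beta g''$ for some $g'': E_{\mf{q}} \lto E^c$. The morphism
\[
u = \begin{pmatrix} u_1 & 0 \\ -v & \beta \end{pmatrix}: I'_1 \oplus E^c \lto I_1 \oplus E^a
\]
satisfies $fu = (hu_1 - \alpha v,\ \alpha\beta) = 0$ and $g = u\binom{g'}{g''}$, as required.
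\end{proof}

\begin{theorem}\label{theorem:main} If the formal fibres of $X$ are Gorenstein, the following are equivalent:
\begin{itemize}
\item[(i)] $\inj(X)$ is right coherent.
\item[(ii)] $\Hom(E(y),E(x))$ is a flat $\widehat{\cO}_{X,x}$-module for all $x,y \in X$.
\item[(iii)] Every formal fibre of $X$ has dimension zero.
\end{itemize}
The implication $(ii) \Rightarrow (i)$ holds without any hypothesis on the formal fibres.
\end{theorem}
\begin{proof}
The equivalence $(ii) \Leftrightarrow (iii)$ is Lemma \ref{lemma:flat}.

$(i) \Rightarrow (ii)$ Suppose that $(ii)$ fails at $x$. Put $R = \cO_{X,x}$ and choose $\mf{q}$ maximal such that $T_{\mf{q}}$ is not flat. By Proposition \ref{prop:obstruction} the local ring $\Rh/\mf{q}\Rh$ has dimension one. Its maximal ideal does not lie over $\mf{q}$, so the formal fibre at $\mf{q}$ has dimension zero. It is Gorenstein by hypothesis, and this contradicts Lemma \ref{lemma:flat}.

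$(ii) \Rightarrow (i)$ By Lemma \ref{lemma:flat}, condition $(ii)$ alone implies the hypothesis of Proposition \ref{prop:factor}. We show by induction on $|S|$ that, for finite $S$, each morphism $f: I \lto J$ of $\inj_S(X)$ has a weak kernel in $\inj(X)$. The empty case is trivial. Otherwise choose $z \in S$ with no proper generisation in $S$, put $S_0 = S \setminus \{z\}$, and write $I = I_0 \oplus E(z)^a$ with $I_0 \in \inj_{S_0}(X)$. We have $\Hom(E(s),E(z)) = 0$ for $s \in S_0$. So $f$ maps $I_0$ into a summand of $J$ lying in $\inj_{S_0}(X)$, and by induction $f|_{I_0}$ has a weak kernel $\pi_0: P_0 \lto I_0$.

Consider the maps $g: E(z) \lto I$ with $fg = 0$. Their components in $E(z)^a$ form a submodule of a finite free module over the noetherian ring $\End E(z)$. Choose such maps $g_1,\ldots,g_n$ whose components generate this submodule, and set
\[
\pi = (\pi_0,g_1,\ldots,g_n): P_0 \oplus E(z)^n \lto I.
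\]
Then $f\pi = 0$. We check that each $g: E(y) \lto I$ with $fg = 0$ factors through $\pi$. If $y \in S_0$ then $g$ takes values in $I_0$, and so factors through $\pi_0$. If $y = z$, the same is true after subtracting a linear combination of the $g_i$. Hence all morphisms of $\inj_S(X)$ which are killed by $f$ factor through $\pi$. For arbitrary $y$, Proposition \ref{prop:factor} shows that $g$ factors through such a morphism.
\end{proof}

\section{Varieties and complete local rings}

We now make the theorem explicit. The facts about formal fibres needed here are known, see \cite{Matsumura88}, and we give direct proofs for completeness. The \emph{generic formal fibre} of a local domain is its formal fibre at the zero ideal.

\begin{lemma}\label{lemma:finite} Let $A \subseteq B$ be a finite extension of domains and $\mf{p}$ a prime of $A$. If the generic formal fibre of $A_{\mf{p}}$ has positive dimension, then so has that of $B_{\mf{P}}$ for some prime $\mf{P}$ lying over $\mf{p}$.
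\end{lemma}
\begin{proof}
Let $K \subseteq F$ be the fraction fields. The ring $\widehat{A_{\mf{p}}} \otimes_A B$ is the product of the completions of the $B_{\mf{P}}$. So the product of the generic formal fibres of the $B_{\mf{P}}$ is $(\widehat{A_{\mf{p}}} \otimes_A K) \otimes_K F$. This is a finite extension of $\widehat{A_{\mf{p}}} \otimes_A K$, and has the same dimension.
\end{proof}

\begin{corollary}\label{corollary:dimension} If $X$ is of finite type over a field or over $\mathbb{Z}$, then $\inj(X)$ is right coherent if and only if $\dim X \le 1$. If $X$ is the spectrum of a complete local ring, then $\inj(X)$ is right coherent if and only if $\dim X \le 2$.
\end{corollary}
\begin{proof}
These schemes are excellent \cite[\S 32]{Matsumura}, so Theorem \ref{theorem:main} applies. Under the stated bounds each local ring of $X$ is complete or has dimension at most one, and its formal fibres have dimension zero. In the remaining cases we exhibit a formal fibre of positive dimension.

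Let $X$ be of finite type over a field $k$, with $\dim X \ge 2$. Then $X$ has a locally closed subscheme $\Spec B$, where $B$ is a domain which is a finite extension of $k[s,t]$. The prime $(t-\gamma)$ of Example \ref{example:plane} shows that the generic formal fibre of $k[s,t]_{(s,t)}$ has positive dimension, and Lemma \ref{lemma:finite} applies.

Let $X$ be of finite type over $\mathbb{Z}$, with $\dim X \ge 2$. Some quotient of a local ring of $X$ is a countable local domain $R$ of dimension two. The maximal ideal of $\Rh$ is the union of the non-maximal primes. There are uncountably many of these, since complete local rings satisfy countable prime avoidance \cite{SharpVamos}. Each nonzero element of $R$ lies in only finitely many non-maximal primes of $\Rh$. So some prime of $\Rh$ which is not minimal meets $R$ in zero.

Finally, let $X$ be the spectrum of a complete local ring of dimension at least three. Some quotient of this ring is a domain of dimension three. By Cohen's structure theorem \cite[Theorem 29.4]{Matsumura} this domain is a finite extension of $A = D[[s,t]]$, for a complete discrete valuation ring $D$. Let $K$ be the fraction field of $D$, with valuation $v$ and uniformiser $\varpi$. The completion of $A_{(s,t)}$ is $K[[s,t]]$. Put $m_i = (i!)^2$ and
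\[
\gamma = \sum_{i \ge 1} \varpi^{-m_i}s^i, \qquad \gamma_n = \sum_{1 \le i < n} \varpi^{-m_i}s^i.
\]
By Lemma \ref{lemma:finite} it suffices to show that the prime $(t-\gamma)$ meets $A$ in zero.

Suppose that $G \in A$ is nonzero and $G(s,\gamma) = 0$. Write $G(s,\gamma+z) = \sum_{j \ge r} c_j(s)z^j$, where $r \ge 1$ and $c_r$ has lowest term $as^e \neq 0$. Substituting $z = \gamma_n - \gamma$ with $n > e$, we find that $G(s,\gamma_n)$ has lowest term $\pm a\varpi^{-rm_n}s^{e+rn}$. On the other hand $G$ has coefficients in $D$, so the coefficient of $s^N$ in $G(s,\gamma_n)$ has valuation at least $-Nm_{n-1}$. Hence
\[
rm_n - v(a) \le (e+rn)\,m_{n-1}.
\]
As $m_n = n^2m_{n-1}$, this fails for large $n$.
\end{proof}

\subsection*{Without Gorenstein formal fibres} The implication $(i) \Rightarrow (ii)$ of Theorem \ref{theorem:main} needs some hypothesis on $X$. To see this we use the method of Ferrand and Raynaud \cite{FerrandRaynaud} for constructing one-dimensional domains from derivations.

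\begin{example}\label{example:fr} Let $D = \mathbb{Q}[[t]]$, with fraction field $K$. Choose elements $u_{i,n} \in D$, for $i = 1,2$ and $n \ge 1$, which are algebraically independent over $\mathbb{Q}(t)$. There is a $\mathbb{Q}(t)$-linear derivation $\delta: K \lto K^2$ with $\delta u_{i,n} = t^{-n}e_i$, where $e_1,e_2$ is the standard basis. Set
\[
R = \{ a \in D \mid \delta a \in D^2 \}.
\]
This is a local domain containing $\mathbb{Q}[t]$, and $R[1/t] = K$.

The ring map $a \mapsto (a,\delta a)$ from $R$ to the trivial extension $D \ltimes D^2$ is injective modulo $t^n$, by the definition of $R$. It is also surjective modulo $t^n$, since $t^nu_{i,n}$ maps to the class of $(0,e_i)$. Thus $R/t^nR$ has finite length. Every nonzero ideal of $R$ contains a power of $t$, so $R$ is noetherian of dimension one, with $\Rh = D \ltimes D^2$. The generic formal fibre $K \ltimes K^2$ is not Gorenstein. By Lemma \ref{lemma:flat}, condition $(ii)$ fails for $\Spec R$.

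However, this fibre has length three, with composition factors $K$, and $K^\vee = \Hom_D(K,K/D) \cong K$. So $\Hom_R(K,E)$ has dimension three over $K$. It follows that for each $I \in \inj(\Spec R)$, and for $Q$ equal to either of the two indecomposable injectives $K$ and $E$, the module $\Hom_R(Q,I)$ is noetherian over $\End Q$. Given $f: I \lto J$, we obtain a weak kernel by collecting generators of the kernels of $\Hom_R(K,f)$ and $\Hom_R(E,f)$. Hence $\inj(\Spec R)$ is right coherent.
\end{example}

\end{document}
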